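\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Differentiability of a flow with discontinuous drift]
{A short proof of the differentiability of a stochastic flow with discontinuous drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aryasova and Pilipenko represented the derivative of the flow of an SDE with
additive Wiener noise when the drift is bounded and its first derivatives are
measures of Kato's class. We give a short proof of their theorem, based on an
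exact linear equation for the difference of two solutions. The proof also
gives a rate of convergence for the difference quotients.
\end{abstract}

\maketitle

\section*{Introduction}

This note deals with the equation
\begin{equation}\label{sde}
\vp_t(x)=x+\int_0^t a(\vp_s(x))\,ds+w_t,\qquad t\ge0,\ x\in\R,
\end{equation}
in which $d\ge1$, $w$ is a Wiener process in $\R$, and $a:\R\to\R$ is bounded
and measurable. Strong existence and uniqueness for \eqref{sde} are due to
Veretennikov \cite{Ver}.

For a H\"older continuous drift the solutions form a flow of diffeomorphisms
\cite{FGP}. Weak differentiability in $x$ for discontinuous drifts was
established in \cite{FF13,MNP}. If $d=1$ and $a$ has bounded variation, the
derivative can be written in terms of local time \cite{AP12,Att}. Aryasova and
Pilipenko \cite{AP14} found the multidimensional counterpart of that formula.
When the derivatives $\partial_ja^i$ are measures of Kato's class, they showed
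that $Y_t(x)=\nabla\vp_t(x)$ satisfies
\[
Y_t(x)=I+\int_0^t dA_s(\vp(x))\,Y_s(x).
\]
Here $I$ is the identity matrix, and $A$ is the additive functional that gives
a meaning to $\int_0^t\nabla a(\vp_s(x))\,ds$. Their method was later applied
to L\'evy noise \cite{BP} and to time-dependent coefficients with a variable
diffusion matrix \cite{AP17}.

The proofs in \cite{AP14,AP17} pass to the limit in flows with smooth
coefficients, in the additive functionals of these flows, and in their
derivatives. In \cite{AP14} this takes a stability theorem for SDEs, Aronson's
bounds, Dynkin's convergence theorem, a lemma on compositions of measurable
maps, and a separate proof that $A(\vp(x))$ is continuous in $x$.

Our aim is to prove the theorem of \cite{AP14} without these tools and without
approximating the flow. Every convex combination of two solutions is a Wiener
process plus a bounded drift. By Girsanov's theorem, one estimate for the
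Wiener process therefore shows that $A$ is a uniform limit of Lipschitz
functionals on all such combinations. This has two consequences. First,
$D=\vp(x+z)-\vp(x)$ solves the linear equation
\[
D_t=z+\int_0^t d\bar A_s\,D_s,\qquad
\bar A=\int_0^1A(\vp(x)+\alpha D)\,d\alpha .
\]
Second, $\bar A$ is close to $A(\vp(x))$ for small $z$. Gronwall's inequality
then compares $D$ with $Y(x)z$.

The ingredients have a history. Convex combinations of solutions are used with
Girsanov's theorem and Khas'minskii's lemma in proofs of pathwise uniqueness
\cite{KR,FF11}. For fractional noise, linear Young equations for the difference
of two solutions are used to prove uniqueness and stability by L\^e
\cite[Section~6]{Le} and by Butkovsky, L\^e and Matsuda \cite{BLM}. Our
Lemma~\ref{L:linear} is a Stieltjes version of their device.
Lemma~\ref{L:W} consists of Khas'minskii's lemma \cite{Kh} and a maximal form
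of Dynkin's inequality \cite[Lemma~6.5]{Dyn}, and we prove both. Girsanov's
theorem is also used in \cite{AP14}, and functionals of different Markov
processes are compared through their smoothed versions in \cite{AP17}. What we
add is the observation that the linear equation and the uniform approximation
together give the derivative directly.

Section~\ref{S:W} contains the estimates for functionals of the Wiener process,
and Section~\ref{S:main} states the theorem. The functional $A$ is approximated
in Section~\ref{S:approx}, the equation for $D$ is derived in
Section~\ref{S:linear}, and Section~\ref{S:proof} completes the proof.

\section{Preliminaries: W-functionals of the Wiener process}\label{S:W}

We write $|\cdot|$ for the Euclidean norm of a vector and for the sum of the
absolute values of the entries of a matrix, so that $|Gz|\le|G||z|$. A horizon
$T>0$ is fixed, $\|G\|=\sup_{t\le T}|G_t|$, and $\Var G$ is the variation of
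$G$ on $[0,T]$.

Let $\xi$ be the coordinate process on $C([0,\infty),\R)$, with natural
filtration $(\N_t)$ and shifts $\theta_s$. Let $\P_x$ be the Wiener measure
with starting point $x$, and let $g_s(y)=(2\pi s)^{-d/2}e^{-|y|^2/2s}$.

\begin{Definition}
A \emph{W-functional} is a non-negative, continuous, $(\N_t)$-adapted process
$B$ such that, for all $s,t\ge0$ and $x\in\R$,
\[
B_{s+t}=B_s+B_t\circ\theta_s\quad \P_x\text{-a.s.},
\qquad \sup_y\E_yB_t<\infty .
\]
The function $(t,x)\mapsto\E_xB_t$ is its \emph{characteristic}.
\end{Definition}

Almost all trajectories of $B$ start at $0$ and are non-decreasing. Passing to
$\max_{s\le t}B_s-B_0$, we may suppose that all of them do. For a sum or a
difference $G$ of W-functionals and $s\le t$, the Markov property says that
\begin{equation}\label{markov}
\text{given $\N_s$, the increment $G_t-G_s$ has the law of $G_{t-s}$ under
$\P_{\xi_s}$.}
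\end{equation}

\begin{Definition}
A measure $\nu$ on $\R$ is of \emph{Kato's class} if
\[
\kappa_\nu(t):=\sup_x\int_0^t(g_s*\nu)(x)\,ds\to0,\qquad t\downarrow0 .
\]
\end{Definition}

By the semigroup property $\kappa_\nu$ is subadditive, hence finite. Each
function $g_\delta*\nu$ is bounded, because $g_\delta\le2^{d/2}g_s$ for
$s\in[\delta,2\delta]$, so that
$\delta\,g_\delta*\nu\le2^{d/2}\kappa_\nu(2\delta)$.

The next classical fact is needed only to define the functional that appears in
the theorem.

\begin{Proposition}[{\cite[Theorems 6.3 and 6.6]{Dyn}}]\label{P:exist}
If $\nu$ is of Kato's class, there is a W-functional with characteristic
$\int_0^t(g_s*\nu)(x)\,ds$. It is unique up to equivalence.
\end{Proposition}

\begin{Lemma}\label{L:W}
Let $B^+,B^-$ be W-functionals. Put $B=B^+-B^-$, $U=B^++B^-$, and
\[
u(t)=\sup_x\E_xU_t,\qquad \beta=\sup_x\sup_{t\le T}|\E_xB_t| .
\]
\begin{enumerate}
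\item[1)] If $u(t)\to0$ as $t\downarrow0$, then $\sup_x\E_xe^{pU_T}<\infty$
for every $p>0$.
\item[2)] For every $x$, $\ \E_x\|B\|^2\le16\,\beta\,u(T)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $G$ be a continuous function of bounded variation with $G_0=0$, and let
$t_k=kt/n$. For every integer $m\ge2$,
\begin{equation}\label{riemann}
G_t^m=m\int_0^t(G_t-G_s)^{m-1}dG_s
=\lim_{n\to\infty}m\sum_{k=1}^n(G_t-G_{t_k})^{m-1}(G_{t_k}-G_{t_{k-1}}).
\end{equation}

1) Take $G=U$ and condition the $k$th term on $\N_{t_k}$. Fatou's lemma and
\eqref{markov} give $\E_xU_t^m\le m\,u(t)\sup_y\E_yU_t^{m-1}$. Hence, with no
assumption on $u$,
\begin{equation}\label{moments}
\E_xU_t^m\le m!\,u(t)^m .
\end{equation}
Choose $\tau=T/l$, with $l$ an integer, so that $pu(\tau)\le1/2$. Then
$\E_xe^{pU_\tau}\le2$ for all $x$ by \eqref{moments}, and
$\E_xe^{pU_T}\le2^l$ by \eqref{markov}.

2) By \eqref{markov}, for each $t\le T$,
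\begin{equation}\label{cond}
|\E_x(B_T\mid\N_t)-B_t|\le\beta\quad\text{a.s.}
\end{equation}
Take $G=B$, $m=2$, $t=T$ in \eqref{riemann}. The sums are bounded in absolute
value by $U_T^2$, which is integrable by \eqref{moments}. Conditioning the
$k$th term on $\N_{t_k}$, we obtain $\E_xB_T^2\le2\beta u(T)$. Now use
\eqref{cond} and Doob's inequality for the martingale $\E_x(B_T\mid\N_t)$ at
rational times. Since $B$ is continuous and $\beta\le u(T)$,
\[
(\E_x\|B\|^2)^{1/2}\le\beta+2\sqrt{2\beta u(T)}\le4\sqrt{\beta u(T)} .
\qedhere
\]
\end{proof}

\section{The main result}\label{S:main}

From now on $|a|\le M$, and each generalized derivative
$\mu^{ij}=\partial_ja^i$ is a signed measure whose variation
$|\mu^{ij}|=\mu^{ij,+}+\mu^{ij,-}$ is of Kato's class. The total mass may be
infinite. Put $\nu=\sum_{i,j}|\mu^{ij}|$. Let $A^{ij,\pm}$ be the W-functionals
that Proposition~\ref{P:exist} assigns to $\mu^{ij,\pm}$, and set
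\[
A=(A^{ij,+}-A^{ij,-})_{1\le i,j\le d},\qquad
V=\sum_{i,j}(A^{ij,+}+A^{ij,-}).
\]
Then $|A_t-A_s|\le V_t-V_s$ for $s\le t$, and $\sup_x\E_xV_t=\kappa_\nu(t)$.

As in \cite{AP14}, we regard $A$ and $V$ as measurable maps on path space and
write $A(X)$, $V(X)$ for their values on a continuous process $X$. The
Lebesgue--Stieltjes equation
\begin{equation}\label{Y}
Y_t(x)=I+\int_0^tdA_s(\vp(x))\,Y_s(x)
\end{equation}
has a unique continuous solution. It is the limit of the Picard iterations,
and so it is a measurable function of the path $\vp(x)$.

\begin{Theorem}[Aryasova and Pilipenko \cite{AP14}]\label{T:main}
Under the above assumptions, for all $p>0$, $t\ge0$ and $x,h\in\R$,
\begin{equation}\label{Lp}
\lim_{\ve\to0}\E\left|\frac{\vp_t(x+\ve h)-\vp_t(x)}{\ve}-Y_t(x)h\right|^p=0 .
\end{equation}
Furthermore, with probability one, for all $t\ge0$ and $p\ge1$,
\begin{equation}\label{sob}
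\vp_t(\cdot)\in W^1_{p,loc}(\R,\R),\qquad
\nabla\vp_t(x)=Y_t(x)\ \text{ for Lebesgue-a.e. }x .
\end{equation}
\end{Theorem}

\begin{Remark}
Statement \eqref{sob} refers to a version of $\vp$ that is measurable in
$(x,\omega)$. The proof shows that a continuous version exists.
\end{Remark}

\begin{Remark}
We prove more than \eqref{Lp}: for $p\ge1$ and all $x,z\in\R$,
\begin{equation}\label{rate}
\E\sup_{t\le T}|\vp_t(x+z)-\vp_t(x)-Y_t(x)z|^p\le C|z|^{p+1/10}.
\end{equation}
Here and below, $C$ denotes finite constants that depend only on $a$, $d$, $T$
and $p$.
\end{Remark}

\section{Approximation of the functional}\label{S:approx}

Let $(\Omega,\mathcal F,(\mathcal F_t),\P)$ be the complete filtered
probability space on which \eqref{sde} is solved. Denote by $\X$ the set of
all processes
\[
X_t=x+\int_0^tb_s\,ds+w_t
\]
with $x\in\R$ and a progressively measurable $b$ such that $|b|\le M$. This
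set is convex, and it contains every $\vp(x)$.

\begin{Lemma}\label{L:girsanov}
If $X\in\X$ starts at $x$ and $F\ge0$ is $\N_T$-measurable, then
\[
\E F(X)\le e^{M^2T/2}(\E_xF^2)^{1/2}.
\]
In particular, $X_s$ has a density for $0<s\le T$.
\end{Lemma}

\begin{proof}
Put $\rho=\exp\{-\int_0^T(b_s,dw_s)-\frac12\int_0^T|b_s|^2ds\}$. By Girsanov's
theorem, $\E\rho F(X)^2=\E_xF^2$. Also $\E\rho^{-1}\le e^{M^2T}$, since
$\rho^{-1}$ is the terminal value of an exponential martingale multiplied by
$\exp\int_0^T|b_s|^2ds$. Apply the Cauchy--Schwarz inequality to
$\rho^{1/2}F(X)\cdot\rho^{-1/2}$.
\end{proof}

For $\delta>0$ put
\[
a_\delta=g_\delta*a,\qquad A^\delta_t=\int_0^t\nabla a_\delta(\xi_s)\,ds .
\]
Then $|a_\delta|\le M$, and $a_\delta\to a$ almost everywhere as
$\delta\downarrow0$. Moreover,
\begin{equation}\label{heat}
\partial_ja^i_\delta=g_\delta*\mu^{ij},\qquad
|\partial_ja^i_\delta|\le M\delta^{-1/2},\qquad
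|\partial_k\partial_ja^i_\delta|\le C\delta^{-1}.
\end{equation}
The two bounds follow by differentiating $g_\delta$. For the identity, test
$\mu^{ij}=\partial_ja^i$ against $g_\delta(x-\cdot)$ times a smooth cutoff.
The cutoff can be removed because $a$ and $g_\delta*\nu$ are bounded.

\begin{Lemma}\label{L:approx}
For all $X,X'\in\X$, $p>0$ and $\delta>0$,
\begin{align}
\E e^{pV_T(X)}&\le C,\label{exp}\\
\E\|A^\delta(X)-A(X)\|&\le C\delta^{1/4},\label{appr}\\
\E\|A(X')-A(X)\|&\le C\,(\E\|X'-X\|)^{1/5}.\label{cont}
\end{align}
\end{Lemma}

\begin{proof}
Part 1) of Lemma~\ref{L:W}, with $B^+=V$ and $B^-=0$, and
Lemma~\ref{L:girsanov} give \eqref{exp}.

To prove \eqref{appr}, fix $i,j$. The entry $B=(A^\delta-A)^{ij}$ is the
difference of the W-functionals
\[
B^\pm_t=\int_0^t(g_\delta*\mu^{ij,\pm})(\xi_s)\,ds+A^{ij,\mp}_t .
\]
The characteristic of the integral term is the convolution of $g_\delta$ with
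the characteristic of $A^{ij,\pm}$. So $u(T)\le2\kappa_\nu(T)$, in the notation
of Lemma~\ref{L:W}. Further,
\[
\E_xB_t=\Bigl(\int_\delta^{t+\delta}-\int_0^t\Bigr)(g_s*\mu^{ij})(x)\,ds
=\Bigl(\int_t^{t+\delta}-\int_0^\delta\Bigr)\partial_ja^i_s(x)\,ds ,
\]
and \eqref{heat} gives $\beta\le2\int_0^\delta Ms^{-1/2}ds=4M\delta^{1/2}$.
By part 2) of Lemma~\ref{L:W}, $\sup_x\E_x\|B\|^2\le C\delta^{1/2}$. Apply
Lemma~\ref{L:girsanov} with $F=\|B\|$ and sum over $i,j$.

Finally, let $r=\E\|X'-X\|$. This is finite because $w$ cancels in $X'-X$.
By \eqref{heat}, $\|A^\delta(X')-A^\delta(X)\|\le C\delta^{-1}\|X'-X\|$.
Using \eqref{appr} for both $X$ and $X'$, we bound the left-hand side of
\eqref{cont} by $C(\delta^{1/4}+r/\delta)$. Take $\delta=r^{4/5}$, or let
$\delta\downarrow0$ if $r=0$.
\end{proof}

\section{The equation for the difference of two solutions}\label{S:linear}

Fix $x,z\in\R$ and put
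\[
D=\vp(x+z)-\vp(x),\qquad X^\alpha=\vp(x)+\alpha D,\quad 0\le\alpha\le1 .
\]
By convexity, $X^\alpha\in\X$. Define
\[
\bar A=\int_0^1A(X^\alpha)\,d\alpha,\qquad
\bar V=\int_0^1V(X^\alpha)\,d\alpha .
\]
Jensen's inequality and \eqref{exp} yield
\begin{equation}\label{expbar}
\E e^{p\bar V_T}\le C,\qquad p>0 .
\end{equation}
In particular $\bar V_T<\infty$ a.s. By dominated convergence, $\bar A$ and
$\bar V$ are then continuous on $[0,T]$, and
$|\bar A_t-\bar A_s|\le\bar V_t-\bar V_s$ for $s\le t\le T$.

Let $G$ be a continuous matrix function of bounded variation with $G_0=0$.
Integration by parts gives $\int_0^tdG_sD_s=G_tD_t-\int_0^tG_s\,dD_s$, whence
\begin{equation}\label{parts}
\sup_{t\le T}\Bigl|\int_0^tdG_s\,D_s\Bigr|\le\|G\|\,(\|D\|+\Var D).
\end{equation}

\begin{Lemma}\label{L:linear}
Almost surely,
\begin{equation}\label{linear}
D_t=z+\int_0^td\bar A_s\,D_s,\qquad t\le T .
\end{equation}
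\end{Lemma}

\begin{proof}
Put $\bar A^\delta=\int_0^1A^\delta(X^\alpha)\,d\alpha$. Since $a_\delta$ is
smooth,
\[
\int_0^t\bigl(a_\delta(X^1_s)-a_\delta(X^0_s)\bigr)ds
=\int_0^t\!\!\int_0^1\nabla a_\delta(X^\alpha_s)D_s\,d\alpha\,ds
=\int_0^td\bar A^\delta_s\,D_s .
\]
We let $\delta\downarrow0$ and take limits in the norm $\E\|\cdot\|$.

The variables $X^0_s$ and $X^1_s$ have densities, so
$\E\int_0^T|a_\delta-a|(X^k_s)\,ds\to0$ for $k=0,1$, by dominated convergence.
Hence the left-hand side tends to $\int_0^t(a(X^1_s)-a(X^0_s))\,ds$, which
equals $D_t-z$ by \eqref{sde}.

Equation \eqref{sde} also shows that $\|D\|+\Var D\le|z|+4MT$, while
$\E\|\bar A^\delta-\bar A\|\le C\delta^{1/4}$ by \eqref{appr}. So by
\eqref{parts} the right-hand side tends to $\int_0^td\bar A_sD_s$.
\end{proof}

\section{The proof of Theorem \ref{T:main}}\label{S:proof}

We use Gronwall's inequality in the following form. Let $f\ge0$ and $K$ be
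continuous, with $K$ non-decreasing and $K_0=0$. If
$f_t\le c+\int_0^tf_s\,dK_s$ on $[0,T]$, then $f_t\le ce^{K_t}$ on $[0,T]$.

\begin{proof}[Proof of \eqref{rate} and \eqref{Lp}]
By \eqref{linear} and Gronwall's inequality, $|D_t|\le|z|e^{\bar V_t}$.
Therefore
\begin{equation}\label{lip}
\|D\|\le|z|e^{\bar V_T},\qquad
\Var D\le\int_0^T|D_s|\,d\bar V_s\le|z|e^{\bar V_T}.
\end{equation}
In particular $\E\|D\|\le C|z|$, by \eqref{expbar}. Put
$G=\bar A-A(\vp(x))$. Then \eqref{cont} gives
\begin{equation}\label{small}
\E\|G\|\le\int_0^1\E\|A(X^\alpha)-A(X^0)\|\,d\alpha\le C|z|^{1/5}.
\end{equation}
By \eqref{Y} and \eqref{linear}, the remainder $R=D-Y(x)z$ satisfies
\[
R_t=\int_0^tdG_s\,D_s+\int_0^tdA_s(\vp(x))\,R_s .
\]
By \eqref{parts} and \eqref{lip}, the first integral is at most
$2|z|\,\|G\|e^{\bar V_T}$ in absolute value. A second application of
Gronwall's inequality gives
\[
\|R\|\le2|z|\,\|G\|\,e^S,\qquad S=\bar V_T+V_T(\vp(x)).
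\]
Let $p\ge1$. Since $\|G\|\le S\le e^S$, we have
$\|G\|^p\le\|G\|^{1/2}e^{pS}$. Thus, by the Cauchy--Schwarz inequality,
\eqref{exp}, \eqref{expbar} and \eqref{small},
\[
\E\|R\|^p\le(2|z|)^p\,(\E\|G\|)^{1/2}(\E e^{4pS})^{1/2}\le C|z|^{p+1/10}.
\]
This is \eqref{rate}. Taking $z=\ve h$ proves \eqref{Lp} for $p\ge1$, and the
case $p<1$ follows by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of \eqref{sob}]
By \eqref{lip} and \eqref{expbar}, $\E\|\vp(x+z)-\vp(x)\|^p\le C|z|^p$ for all
$p$ and $T$. Kolmogorov's criterion gives a version of $\vp$ that is continuous
in $(t,x)$. For this version $Y$ is jointly measurable.

Let $p\ge1$, let $Q$ be a ball, and let $e_j$ be a coordinate vector. Put
\[
\Delta^n_t(x)=2^n\bigl(\vp_t(x+2^{-n}e_j)-\vp_t(x)\bigr).
\]
By \eqref{rate} and Fubini's theorem,
\[
\E\sum_{n\ge1}\int_Q\sup_{t\le T}|\Delta^n_t(x)-Y_t(x)e_j|^p\,dx
\le C\operatorname{vol}(Q)\sum_{n\ge1}2^{-n/10}<\infty .
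\]
Hence, outside a single null set, $\Delta^n_t\to Y_t(\cdot)e_j$ in $L_p(Q)$
for all $t\le T$. On the other hand, the difference quotients $\Delta^n_t$ of
the continuous function $\vp_t$ converge to $\partial_j\vp_t$ in the sense of
distributions. So on $Q$ the generalized derivative $\partial_j\vp_t$ equals
$Y_t(\cdot)e_j$ and belongs to $L_p(Q)$. It remains to take $j=1,\dots,d$ and
to let $T$, $p$ and the radius of $Q$ run through the positive integers.
\end{proof}

\end{document}
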